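\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\NN{\mathcal{N}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\si{\sigma}
\def\om{\omega}
\def\de{\delta}
\def\Ga{\Gamma}

\begin{document}

\title[Sharp Stability and Uniqueness]{Sharp Stability and Uniqueness of Generalized Traveling Waves in Time Heterogeneous Media of Ignition Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the equation $u_t=u_{xx}+f(t,u)$ with a reaction of ignition type. The known stability theorems require exponentially decaying initial data and a reaction that is monotone near $u=1$. We remove both requirements. First, if $f\geq\beta(1-u)^m$ near $u=1$ with $m\le2$, then the generalized traveling wave is unique and attracts every front-like solution in shape. Both conclusions can fail for every $m>2$. Next, if $m<2$, or if $f$ is a pure ignition reaction that is monotone near $1$, a front-like solution converges to a fixed translate of the wave exactly when its initial datum is integrable at $+\infty$. For $m=1$ we characterize exponential convergence and find the exact rate for algebraic tails. Finally, if the reaction is nondegenerate at the ignition temperature, every nonzero entire solution whose infimum at one time is zero is a generalized traveling wave, up to reflection.
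\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the equation
\begin{equation}\label{main}
u_t=u_{xx}+f(t,u),\quad x\in\R,
\end{equation}
in which the reaction $f\ge0$ vanishes below an ignition temperature and at $u=1$. All solutions in this paper take values in $[0,1]$. For $f=f(u)$, the study of fronts goes back to Kanel \cite{Ka62}, Aronson and Weinberger \cite{AW75,AW78}, and Fife and McLeod \cite{FM77,FM81}. In that case convergence in shape is known for wide classes of front-like data (see Pol\'a\v{c}ik \cite{Po20}). In heterogeneous media one works with the following notion (see \cite{BH12}).

\begin{defn}\label{def-gtw}
An entire solution $V$ of \eqref{main} with $0<V<1$ is a \textit{generalized traveling wave} if, for some function $\xi^V$, the quantity $V(t,x+\xi^V(t))$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to\infty$, uniformly in $t\in\R$.
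\end{defn}

For ignition reactions $f(x,u)$, existence, uniqueness and stability of such waves were obtained in \cite{MRS10,NR09,MNRR09,Zl13}. For \eqref{main}, W.~Shen and Z.~Shen proved existence in \cite{SS1}. In \cite{SS2} they proved uniqueness, together with exponential convergence to a translate of the wave for data that tend to $1$ at $-\infty$ and decay exponentially at $+\infty$. They assume a constant ignition temperature, nondegeneracy there, and $f_u\le-\beta<0$ near $u=1$. Zlato\v{s} \cite{Zl17} extended uniqueness and convergence, without a rate, to all pure ignition reactions. He also assumes exponential decay of the data and monotonicity of $f(t,\cdot)$ near $1$. A related sign condition on $f_u$ is used by Ding and Matano \cite{DM20} in time periodic media.

Our aim is to determine what is really needed of the data and of the reaction. The standing assumptions are as follows.
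\begin{itemize}
\item[\rm(A1)] {\it $f:\R\times[0,1]\to[0,\infty)$ is measurable in $t$ and $K$-Lipschitz in $u$. There are $0<\theta\le\theta_0<1$ such that $f(t,u)=0$ for $u\in[0,\theta]\cup\{1\}$ and $f(t,u)\ge f_0(u)$, where $f_0$ is Lipschitz, positive on $(\theta_0,1)$ and zero elsewhere.}
\item[\rm(A2)] {\it For each $\rho>0$ there is $C_\rho$ such that $f(t,u)\le\rho+C_\rho f(t,v)$ whenever $t\in\R$ and $0\le u\le v\le1-\rho$.}
\end{itemize}
Condition (A2) is automatic when $\theta=\theta_0$. It allows the ignition temperature to vary in time. Near $u=1$ we impose one of two conditions. The first, in which $m\geq1$, involves no monotonicity. The second defines the pure ignition reactions of \cite{Zl17} and implies (A2).
\begin{itemize}
\item[\rm(A3)$_m$] {\it $\liminf_{u\uparrow1}f_0(u)/(1-u)^m>0$.}
\item[\rm(Z)] {\it $f$ is Lipschitz in $(t,u)$ and nonincreasing in $u$ on a fixed neighborhood of $1$. There are $\theta(t)\in[\theta,\theta_0]$ and an increasing function $\gamma$, positive on $(0,\infty)$, such that $f(t,u)=0$ for $u\le\theta(t)$ and $f(t,u)\ge\gamma(\min\{u-\theta(t),1-u\})$ for $u>\theta(t)$.}
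\end{itemize}
Hypotheses (H1) and (H2) of \cite{SS2} already imply (A1), (A2) and (A3)$_1$, without the monotonicity hypothesis (H3) of that paper. We write $\|\cdot\|$ for the norm of $L^\infty(\R)$. The following known result is used only under (Z).

\begin{prop}[{\cite[Theorem 1.4(ii) and the accompanying remarks]{Zl17}}]\label{prop-Z}
Suppose {\rm(A1)} and {\rm(Z)}. Then \eqref{main} has a generalized traveling wave $U$, unique up to space translations. Given $\vartheta\in(\theta_0,1)$ and $\ka>0$, there is a function $\om(\tau)\to0$ as $\tau\to\infty$ with the following property. If a solution satisfies $\vartheta\one_{x<x_0}\le u(s,x)\le e^{-\ka(x-x_0)}$ for some $s,x_0$, then $\|u(t)-U(t,\cdot-z)\|\le\om(t-s)$ for some $z\in\R$ and all $t\ge s$.
\end{prop}

Under (A1) and (A2) a generalized traveling wave $U$ always exists (Proposition \ref{prop-wave}). We call a measurable $u_0:\R\to[0,1]$ \textit{front-like} if
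\[
\liminf_{x\to-\infty}u_0(x)>\theta_0\quad\text{and}\quad\lim_{x\to\infty}u_0(x)=0 .
\]
Our main result describes all solutions with such data.

\begin{thm}\label{thm-stab}
Suppose {\rm(A1)}, {\rm(A2)}, and either {\rm(Z)} or {\rm(A3)}$_m$ with $m\le2$. Let $u$ solve \eqref{main} with a front-like datum $u(0)=u_0$.
\begin{itemize}
\item[\rm(i)] There is a function $\zeta(t)$ such that $\|u(t)-U(t,\cdot-\zeta(t))\|\to0$ as $t\to\infty$.
\item[\rm(ii)] Suppose {\rm(Z)} or $m<2$. Then $\zeta(t)$ has a finite limit $\zeta_*$ if and only if $\int_0^\infty u_0<\infty$. Whether or not this holds, for large $t$,
\begin{equation}\label{drift}
\int_0^{ct}u_0\,dx-C\le\zeta(t)\le C+C\int_0^{Ct}u_0\,dx .
\end{equation}
\item[\rm(iii)] Suppose {\rm(A3)}$_1$ and $\int_0^\infty u_0<\infty$. Then
\begin{equation}\label{rate}
d(t):=\|u(t)-U(t,\cdot-\zeta_*)\|\le C\Big(\int_{ct}^\infty u_0\,dx+e^{-ct}\Big).
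\end{equation}
The function $d$ decays exponentially if and only if $R\mapsto\int_R^\infty u_0$ does. If $u_0(x)\asymp x^{-\al}$ as $x\to\infty$ with $\al>1$, then $d(t)\asymp t^{1-\al}$.
\end{itemize}
Here $c>0$ is independent of $u_0$, while $C$ may depend on $u_0$.
\end{thm}

Part (iii) contains the stability theorem of \cite{SS2}, and part (ii) contains the convergence of front-like solutions for the pure ignition reactions of \cite{Zl17}. By \eqref{drift}, a tail $u_0\asymp1/x$ produces a drift of order $\log t$, and a tail $u_0\asymp x^{-\al}$ with $0<\al<1$ produces one of order $t^{1-\al}$. We are not aware of an earlier statement of the criterion in (ii), even for $f=f(u)$.

We turn to uniqueness.

\begin{thm}\label{thm-uniq}
Suppose {\rm(A1)}, {\rm(A2)} and {\rm(A3)}$_m$ with $m\le2$. Then every generalized traveling wave of \eqref{main} is a space translate of $U$.
\end{thm}

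One might hope that no condition at $u=1$ is needed at all. This is false, and the exponent $2$ is optimal in both Theorem \ref{thm-stab}(i) and Theorem \ref{thm-uniq}.

\begin{thm}\label{thm-counter}
For every $m>2$ there is a reaction $f$, Lipschitz in $(t,u)$, with $f(t,1)=0$ and
\begin{equation}\label{class}
\min\{(u-\tfrac12)^+,(1-u)^m\}\le f(t,u)\le(u-\tfrac12)^+,
\end{equation}
for which \eqref{main} has two generalized traveling waves that are not translates of each other. Moreover, no generalized traveling wave attracts, in the sense of Theorem \ref{thm-stab}(i), both solutions with the data $\one_{x<0}$ and $\frac78\one_{x<0}$.
\end{thm}

This reaction satisfies all of (Z) except monotonicity near $1$, so that hypothesis cannot simply be deleted from Proposition \ref{prop-Z}. We do not know whether Theorem \ref{thm-stab}(ii) holds at the endpoint $m=2$.

Our last result shows that, for reactions such as those of \cite{SS2}, uniqueness does not require the uniform limits in Definition \ref{def-gtw}.

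\begin{thm}\label{thm-liouville}
Suppose {\rm(A1)} with $\theta_0=\theta$ and $\liminf_{u\downarrow\theta}f_0(u)/(u-\theta)>0$. Let $u\not\equiv0$ be an entire solution with $\inf_xu(t_0,x)=0$ for some $t_0$. Then $u(t,x)$ or $u(t,-x)$ is a generalized traveling wave. In particular, under {\rm(Z)} or {\rm(A3)}$_2$, $u(t,x)=U(t,\pm x-z)$ for some $z\in\R$.
\end{thm}

The squeezing argument of \cite{MNRR09,SS2} depends on the sign of $f_u$ near $1$. We use instead the sign of $f$ itself: a steeper profile releases less heat. This yields a Lyapunov functional (Lemma \ref{lem-lyap}) and a lower bound for the drift (Lemma \ref{lem-heat}). Several other tools are borrowed. Treating the slope as a function of the level is due to \cite{FM81}; see \cite{AHR25} for a recent use of slope differences to obtain convergence rates. Steepest waves are constructed as in \cite{DGM14,Na15}. Comparing an exponential envelope with the burnt region is the method of \cite{Zl13,Zl17}, and a monotone substitute for the interface location appears in \cite{SS2}. The reflection argument is classical (see \cite{Jo83}), and the barrier in Lemma \ref{lem-trap} is a variant of those in \cite{FM77}.

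Section \ref{sec-interface} bounds the interface width of front-like solutions. Section \ref{sec-prop} constructs $U$ and collects properties of waves, and Section \ref{sec-apriori} introduces the Lyapunov functional. Theorems \ref{thm-uniq} and \ref{thm-liouville} are proved in Section \ref{sec-uniq}, Theorem \ref{thm-stab} in Section \ref{sec-stab}, and Theorem \ref{thm-counter} in Section \ref{sec-counter}.

\section{Modified Interface Location}\label{sec-interface}

In this section we attach to each front-like solution a nondecreasing function that follows its interface. Assumptions (A1) and (A2) are in force from now on. We fix $\theta_0<\theta_*<\theta^*<1$. A constant is \textit{structural} if it depends only on these numbers and on the data in the hypotheses.

\subsection{Basic tools}
Let $G(t,x)$ be the heat kernel and $S(t)$ the heat semigroup. Solutions are defined by Duhamel's formula. They lie locally in $W^{2,1}_p$ for all $p<\infty$, and $u_x$ is bounded and uniformly H\"older continuous away from the initial time. The difference of two solutions solves $w_t=w_{xx}+aw$ with $|a|\le K$. Hence, for $t>s$,
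\begin{equation}\label{comp}
(u-\tilde u)^+(t)\le e^{K(t-s)}S(t-s)(u-\tilde u)^+(s).
\end{equation}
Comparing a solution that is nonincreasing in $x$ with its translates gives
\begin{equation}\label{slope}
-u_x(t)\ge e^{-K(t-s)}S(t-s)(-u_x(s)).
\end{equation}
We call solutions of $\dot v=f(t,v)$ \textit{flat}; the constants in $[0,\theta]$ are examples. By \eqref{comp}, if $v$ is flat and $\pm(u(s,\cdot)-v(s))\le0$ on a half-line, then
\begin{equation}\label{flat}
\pm(u(t,x)-v(t))\le e^{(K+1)(t-s)-r}
\end{equation}
at the point $x$ of that half-line at distance $r$ from its end. The spreading theorem for $u_t=u_{xx}+f_0(u)$ (see \cite{AW75,AW78}) provides $c_0,l,T_\ep>0$, with $c_0$ depending only on $f_0$, such that
\begin{equation}\label{spread}
\begin{gathered}
\text{if }u(s,\cdot)\ge\theta_*\text{ on }[y-l,y+l],\text{ then}\\
u(t,x)\ge1-\ep\quad\text{for }t\ge s+T_\ep,\ |x-y|\le c_0(t-s).
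\end{gathered}
\end{equation}

Say that $w:\R\to\R$ has \textit{no upcrossing} if there are no $x_1<x_2$ with $w(x_1)<0<w(x_2)$. By Sturm's principle (see \cite{Ang88,Na15}), bounded solutions of $w_t=w_{xx}+aw$ with $a\in L^\infty$ preserve this property. Indeed, for continuous compactly supported data, the maximum principle joins two such points to the initial line by paths in $\{w<0\}$ and $\{w>0\}$, and these paths cannot cross. General data follow by approximation with $a$ fixed.

A nonincreasing function $V$ is \textit{steeper} than $w$ if $V(\cdot-z)-w$ has no upcrossing for any $z$. This relation is preserved by \eqref{main} and by pointwise limits. When $V_x<0$, we write $p_V(t,u)$ for the value of $-V_x(t,\cdot)$ at the point where $V(t,\cdot)=u$. If such a solution $V$ is steeper than a solution $w$, then
\begin{equation}\label{steeper}
-w_x\le p_V(t,w)\quad\text{wherever $w$ lies in the range of }V(t,\cdot).
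\end{equation}

\subsection{Interface width}

\begin{prop}\label{prop-width}
Let $0<\la\le c_0/8$. There are $\eta\in(0,\theta/2]$ and numbers $L_\ep$ $(\ep>0)$ with the following property. Suppose $0\le\de\le\eta$, $y_0\ge0$ and
\[
\theta_*\one_{x<0}\le u(0,x)\le\de+e^{-\la(x-y_0)}.
\]
Let $Y(t)$ be the least $y\ge y_0$ such that $u(\tau,x)\le\de+e^{-\la(x-y)}$ on $[0,t]\times\R$. Then
\begin{itemize}
\item[\rm(i)] $0\le Y(t)-Y(s)\le c_1(t-s)$ for $t\ge s\ge0$, where $c_1=\la+K/\la$;
\item[\rm(ii)] $u(t,x)\ge1-\ep$ for $x\le Y(t)-L_\ep$ and $t\ge T(\ep,y_0)$;
\item[\rm(iii)] $Y(t)-Y(s)\ge c_0(t-s)-C(y_0)$ for $t\ge s\ge0$.
\end{itemize}
Apart from the displayed arguments, the constants depend only on $\la$ and structural data.
\end{prop}

\begin{proof}
Part (i) follows from \eqref{comp} with $\tilde u=\de$. With $R_0=\la^{-1}\log(2/\theta)$ we have $u\le\theta$ on $[0,t]\times[Y(t)+R_0,\infty)$. So \eqref{spread} gives $Y(t)\ge c_0t-C$.

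Choose successively $\rho\in(0,1-\theta^*]$, $T>0$, $R>0$ and $R_1\ge l$ such that
\[
4\rho\le\frac{\theta\la c_0}{16},\quad 2C_\rho\le\frac{\theta\la c_0T}{16},\quad Ke^{(K+1)T-R}\le\rho,\quad 4e^{(K+1)T+l-R_1}\le\theta^*-\theta_*.
\]
Put $R_2=R_0+R+2R_1$ and $y_s=Y(s)-R-R_1$. Call a time $s$ \textit{good} if $u(s+T,x)\ge\theta_*$ for $|x-y_s|\le l$. By \eqref{spread} there is a multiple $N$ of $T$ such that $c_0N/4>R_2+c_1T$ and
\begin{equation}\label{window}
Y(s+N)-Y(s)\ge c_0N/2
\end{equation}
for every good $s$. Finally choose $\eta\le\theta/2$ with $4\eta e^{K(N+T)}\le\theta^*-\theta_*$.

\textbf{Step 1.} Let $v$ be the flat solution with $v(s+T)=\theta^*$. We claim that
\begin{equation}\label{hot}
Y(s+T)-Y(s)>c_0T/4\ \Longrightarrow\ u(s,x')>v(s)\text{ for some }x'\ge Y(s)-R.
\end{equation}
If there is no such $x'$, then \eqref{flat} gives $u\le v+\rho/K$ on $[s,s+T]\times[Y(s),\infty)$. On this set (A2) yields $f(t,u)\le2\rho+C_\rho\dot v$. Since $f=0$ for $u\le\theta$, it follows that $f(t,u)\le k(t)(u-\de)^+$ with $k=\frac2\theta(2\rho+C_\rho\dot v)$. Comparison on the half-line gives
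\[
u(t,x)\le\de+\exp\Big(-\la(x-Y(s))+\la^2(t-s)+\int_s^tk\Big),
\]
and this bound is trivial for $x\le Y(s)$. As $\int\dot v\le1$, we get $Y(s+T)-Y(s)\le\la T+(4\rho T+2C_\rho)/(\theta\la)\le c_0T/4$. This proves \eqref{hot}.

\textbf{Step 2.} Let $t_1=t_1(y_0)$ be so large that $e^{-\la(Y(t_1)-y_0)}\le\eta$. We claim that for $t\ge t_1$,
\begin{equation}\label{almost}
u(s,x)\ge u(s,x')-2\eta e^{KN}\quad\text{if }s\in[t,t+N],\ Y(t)+R_0\le x\le x'.
\end{equation}
Let $\ell=(x+x')/2$ and $w(\tau,y)=u(\tau,2\ell-y)-u(\tau,y)$ for $y\ge\ell$. Then $w(\tau,\ell)=0$ and $w(0,\cdot)\ge-2\eta$. For $\tau\le t$ we have $u(\tau,y)\le\theta$, so $w_\tau\ge w_{yy}$ and $w\ge-2\eta$. Afterwards $w^-$ grows by at most the factor $e^{K(\tau-t)}$. This proves \eqref{almost}.

\textbf{Step 3.} Suppose $t\ge t_1$ and $Y(t+N)-Y(t)\ge c_0N/2$. Divide $[t,t+N]$ into intervals $[s,s+T]$. Those with $Y(s)<Y(t)+R_2$ contribute at most $R_2+c_1T<c_0N/4$ to the increment of $Y$. So one interval has $Y(s)\ge Y(t)+R_2$ and $Y(s+T)-Y(s)>c_0T/4$; in particular $s\ge t+T$. By \eqref{hot} and \eqref{almost}, $u(s,x)\ge v(s)-2\eta e^{KN}$ for $|x-y_s|\le R_1$. By \eqref{comp}, for $|x-y_s|\le l$,
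\[
u(s+T,x)\ge\theta^*-2\eta e^{K(N+T)}-2e^{(K+1)T+l-R_1}\ge\theta_*.
\]
Thus $[t+T,t+N]$ contains a good time.

\textbf{Step 4.} Since $Y(t)\ge c_0t-C$ and $Y(t_1)\le y_0+c_1t_1$, Step 3 applies at some time bounded in terms of $y_0$. By \eqref{window} it can be iterated. We obtain good times $s_n$ with $s_1\le C(y_0)$ and $T\le s_{n+1}-s_n\le N$. By (i) and \eqref{spread}, there is $T'_\ep$ such that $u(t)\ge1-\ep$ on $[Y(s_n),Y(s_{n+1})]$ for $t\ge s_n+T'_\ep$. The same bound holds on $(-\infty,Y(s_1)]$ for $t\ge T(\ep,y_0)$. Hence (ii) holds with $L_\ep=c_1T_\ep'$. Part (iii) follows from (i), (ii) and \eqref{spread}.
\end{proof}

\section{Properties of Generalized Traveling Waves}\label{sec-prop}

In this section we construct the steepest wave and show that all waves are monotone, with a tail of definite slope. We begin with two lemmas.

\begin{lem}\label{lem-tail}
Let $u$ be a solution on $(s,t]$, where $s\ge-\infty$, and put $g=\int_s^tS(t-\tau)f(\tau,u(\tau))\,d\tau$. Suppose $u(\tau,y)\le\theta$ whenever $s<\tau\le t$ and $y\ge b-c_0(t-\tau)$. Then
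\[
-g_x\ge\tfrac{c_0}2g\quad\text{and}\quad g\le e^{-c_0(x-b)/2}\quad\text{for }x\ge b.
\]
\end{lem}
\begin{proof}
If $y\le b-c_0(t-\tau)$, then $e^{c_0x/2}G(t-\tau,x-y)$ is nonincreasing in $x\ge b$. Hence so is $e^{c_0x/2}g$. Also $g\le u(t)\le1$.
\end{proof}

If $w$ is a bounded subsolution or supersolution of the heat equation on $(-\infty,t_1]\times\R$, then $S(t-s)w(s)$ converges monotonically as $s\to-\infty$. The limit is a bounded ancient solution of the heat equation, hence a constant. In particular, for an entire solution of \eqref{main} with $\inf u=0$,
\begin{equation}\label{duhamel}
\lim_{s\to-\infty}S(t-s)u(s)=0\quad\text{and}\quad u(t)=\int_{-\infty}^tS(t-\tau)f(\tau,u(\tau))\,d\tau .
\end{equation}

\begin{lem}\label{lem-reflect}
Let $u$ be an entire solution such that $\sup_{x\ge\ell}u(s,x)\to0$ as $s\to-\infty$ for every $\ell$. Then $u_x\le0$.
\end{lem}
\begin{proof}
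Let $w(t,x)=u(t,2\ell-x)-u(t,x)$ for $x\ge\ell$. For all very negative $t$ we have $w_t\ge w_{xx}$, so $w(t,\cdot)\ge-\sup_{x\ge\ell}u(s,x)$ for every $s<t$. Thus $w\ge0$ for these $t$, and then for all $t$ by the maximum principle. Hence $u_x(t,\ell)\le0$.
\end{proof}

\begin{prop}\label{prop-wave}
\begin{itemize}
\item[\rm(i)] Every generalized traveling wave $V$ satisfies $V_x<0$ and
\[
c_0(t-s)-C\le\xi^V(t)-\xi^V(s)\le C(t-s+1),\quad t\ge s.
\]
Moreover, $-V_x\ge c(L)>0$ for $|x-\xi^V(t)|\le L$, and $-V_x\ge cV$ wherever $V\le\theta^*$. The constants may depend on $V$.
\item[\rm(ii)] There is a generalized traveling wave $U$ that is steeper than every entire solution at every time. For $U$ the constants in {\rm(i)} are structural.
\end{itemize}
\end{prop}
\begin{proof}
(i) The bounds on $\xi^V$ follow from \eqref{flat} and \eqref{spread}. Lemma \ref{lem-reflect} then gives $V_x\le0$. The function $V(t-1,\cdot)$ drops by at least $1/2$ within a bounded distance of $\xi^V(t)$. So \eqref{slope} gives $V_x<0$ and the bound $c(L)$. By \eqref{duhamel} and Lemma \ref{lem-tail}, $-V_x\ge c_0V/2$ for $x\ge\xi^V(t)+C$. The last assertion follows.

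(ii) Let $H^s$ be the solution with $H^s(s,x)=\one_{x<x_s}$, where $x_s$ is chosen so that $H^s(0,0)=\theta$. It is steeper than every solution. Apply Proposition \ref{prop-width} with $\de=y_0=0$ and $\la=c_0/8$. Along a sequence $s\to-\infty$, the solutions $H^s$ and their functions $Y$ converge locally uniformly. The limit is a generalized traveling wave $U$, and the limits in Definition \ref{def-gtw} are attained at a structural rate.
\end{proof}

Define the continuous function $\xi$ by $U(t,\xi(t))=\theta$; it can serve as $\xi^U$. Fix a structural $\ka\in(0,c_0/8]$ such that
\begin{equation}\label{kappa}
-U_x\ge2\ka U\quad\text{wherever }U\le\theta^*.
\end{equation}
We also record that
\begin{equation}\label{shift}
c\min\{|z|,1\}\le\|U(t)-U(t,\cdot-z)\|\le C|z|.
\end{equation}

\section{A priori Estimates}\label{sec-apriori}

In this section we derive a differential inequality for a weighted distance between the shapes of two monotone solutions. Put $q(w)=w\sqrt{\log(e/w)}$.

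\begin{lem}\label{lem-grad}
If $0<u<1$ is a solution on $[t-1,t]$, then $|u_x|\le C\min\{q(u),q(1-u)\}$ at time $t$.
\end{lem}
\begin{proof}
Let $w=u$ or $w=1-u$. Then $w_t=w_{xx}+aw$ with $|a|\le K$, so $S(\tau)w(t-\tau)\le e^Kw(t)$ for $0<\tau\le1$. Splitting the kernel at $|y|=A\sqrt\tau$ gives
\[
|\partial_xS(\tau)\psi|\le\tau^{-1/2}\big(A\,S(\tau)|\psi|+e^{-A^2/4}\|\psi\|\big).
\]
Duhamel's formula now yields $|w_x(t)|\le C(Aw(t)+e^{-A^2/4})$. Take $A=2\sqrt{\log(e/w(t,x))}$.
\end{proof}

Let $\phi(u)=u^\theta(1-u)$. Then
\begin{equation}\label{phi}
\phi''\le-\theta(1-\theta)u^{\theta-2}\text{ on }(0,1],\qquad\phi'\le-\theta^2\text{ on }[\theta,1].
\end{equation}
Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<\ep\le(1-\theta_*)/2$ put $\chi_\ep(u)=\chi_0((1-u)/\ep)$ and $\phi_\ep=\chi_\ep\phi$.

Consider solutions $V_1,V_2$ that are strictly decreasing in $x$, with $V_1$ steeper than $V_2$. Write $p_i=p_{V_i}$ and $r=1/p_2-1/p_1\ge0$, and define
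\begin{align*}
E_\ep(t)&=\int_\R[\phi_\ep(V_2)-\phi_\ep(V_1)]\,dx=\int_0^1\phi_\ep\, r\,du,\\
D_\ep(t)&=\int_0^1\chi_\ep\,(-f\phi'-\phi''p_1p_2)\,r\,du .
\end{align*}
By \eqref{phi} both integrands in $u$ are nonnegative. So $E_\ep$ and $D_\ep$ increase as $\ep$ decreases.

\begin{lem}\label{lem-lyap}
Suppose {\rm(A3)}$_m$. Let $I$ be a time interval beginning at least one unit after the initial time. Assume that, for $t\in I$, $V_i(t,\infty)=0$, $V_i(t,-\infty)>1-\ep$, and $p_2(t,u)\ge bu$ for $u\le\theta_*$, where $b>0$. Then, for a.e.\ $t\in I$,
\begin{equation}\label{lyap}
\dot E_\ep\le-D_\ep+Cq(\ep)\quad\text{and}\quad D_\ep\ge c\,\ep^{m-1}E_\ep,
\end{equation}
where $C$ is structural and $c>0$ depends only on $b$ and structural data.
\end{lem}
\begin{proof}
The function $\phi_\ep(V_i)$ vanishes for $x\ll0$ and decays exponentially as $x\to\infty$. By Lemma \ref{lem-grad}, $\phi_\ep'(V_i)\partial_xV_i\to0$ as $x\to\infty$, and $\phi_\ep''p_i$ is integrable in $u$. Multiply the equation by $\phi_\ep'(V_i)$, integrate by parts, and use $u=V_i$ as the variable:
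\[
\frac d{dt}\int_\R\phi_\ep(V_i)\,dx=\int_0^1\Big(\frac{f\phi_\ep'}{p_i}-\phi_\ep''p_i\Big)du .
\]
Since $p_1-p_2=p_1p_2r$, subtraction gives
\[
\dot E_\ep=\int_0^1(f\phi_\ep'+\phi_\ep''p_1p_2)\,r\,du .
\]
We have $\phi_\ep'\le\chi_\ep\phi'$ and $\phi_\ep''\le\chi_\ep\phi''+C\ep^{-1}\one_{\ep\le1-u\le2\ep}$. For $\ep\le1-u\le2\ep$, Lemma \ref{lem-grad} gives $p_1p_2r\le p_1\le Cq(\ep)$. This proves the first inequality.

For $u\le\theta_*$ we have $-\phi''p_1p_2\ge\theta(1-\theta)b^2u^\theta\ge c\phi$. For $\theta_*\le u\le1-\ep$ we have $-f\phi'\ge c(1-u)^m\ge c\ep^{m-1}\phi$. This proves the second inequality.
\end{proof}

\section{Uniqueness of Generalized Traveling Waves}\label{sec-uniq}

In this section we prove Theorems \ref{thm-uniq} and \ref{thm-liouville}.

\begin{proof}[Proof of Theorem \ref{thm-uniq}]
We may take $m=2$. Let $V$ be a generalized traveling wave. By Proposition \ref{prop-wave}, Lemma \ref{lem-lyap} applies on $I=\R$ to $V_1=U$ and $V_2=V$, for all small $\ep$. For fixed $\ep$, the function $E_\ep(t)\le\int\phi_\ep(V)\,dx$ is bounded on $\R$. Integrating $\dot E_\ep\le-c\ep E_\ep+Cq(\ep)$ from $-\infty$ therefore gives
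\begin{equation}\label{Ebound}
E_\ep(t)\le C\sqrt{\log(e/\ep)},\quad t\in\R.
\end{equation}

Suppose $r(t_0,\cdot)\not\equiv0$ for some $t_0$. Then there is $a>0$ with $E_\ep(t_0)\ge2a$ for all small $\ep$. For large $\tau$ put
\[
\ep(\tau)=\tau^{-1}(\log\tau)^{-2/3},\qquad y(\tau)=E_{\ep(\tau)}(t_0-\tau).
\]
Note that $\tau q(\ep(\tau))\to0$. Integrate \eqref{lyap} over $[t_0-\tau,t_0]$ with $\ep=\ep(\tau)$, and use $D_{\ep(\tau)}\ge D_{\ep(s)}$ for $s\le\tau$. For a large $\tau_0$ and all $\tau\ge\tau_0$ we obtain
\[
y(\tau)\ge a+\int_{\tau_0}^\tau D_{\ep(s)}(t_0-s)\,ds\ge a+c\int_{\tau_0}^\tau\ep(s)y(s)\,ds .
\]
Hence $y(\tau)\ge a\exp\big(3c(\log\tau)^{1/3}-C\big)$. But $y(\tau)\le C\sqrt{\log\tau}$ by \eqref{Ebound}, a contradiction.

Thus $p_V\equiv p_U$, which means $V(t,\cdot)=U(t,\cdot-z(t))$ for each $t$. Uniqueness for the Cauchy problem and $U_x<0$ show that $z$ is constant.
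\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-liouville}]
Since $u(t)\ge S(t-s)u(s)$, an entire solution that vanishes at one point vanishes identically. So $u>0$. After a reflection we may assume that $u(t_0,x_n)\to0$ with $x_n\to\infty$. Every limit of $u(\cdot,\cdot+x_n)$ is then zero, so $\liminf_{x\to\infty}u(t,x)=0$ for all $t$.

\textbf{Step 1.} We show that $\min\{u,\theta\}$ is nonincreasing in $x$. Otherwise there are $t_1$, $M\in(0,\theta)$ and $x_1<x_2<x_3$ such that $u(t_1,x_2)>M$ and $u(t_1,x_i)<M$ for $i=1,3$. We work in the half-plane $t\le t_1$. By the maximum principle, the component of $\{u>M\}$ containing $(t_1,x_2)$ reaches arbitrarily negative times. Therefore $(t_1,x_1)$ and $(t_1,x_3)$ lie in different components $\Omega_1,\Omega_3$ of $\{u<M\}$.

The functions $w_i=(M-u)\one_{\Omega_i}$ are bounded nonzero subsolutions of the heat equation. As $s\to-\infty$, $S(t-s)w_i(s)$ increases to a constant $a_i\ge\sup w_i>0$. Since $\Omega_1$ and $\Omega_3$ are disjoint, $w_1/a_1+w_3/a_3\le1$. Applying $S(t-s)$ and passing to the limit gives $2\le1$, a contradiction.

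\textbf{Step 2.} By Step 1 and \eqref{duhamel},
\[
\tfrac12\min\{u(s,\ell),\theta\}\le[S(-s)u(s)](\ell)\to0\quad\text{as }s\to-\infty.
\]
Thus Lemma \ref{lem-reflect} applies, and $u_x\le0$.

\textbf{Step 3.} Choose $\beta>0$ with $f(t,u)\ge\beta(u-\theta)$ on $[\theta,\theta^*]$. We claim that there are $\mu,T_0>0$ such that, for $t-s\ge T_0$,
\begin{equation}\label{ignite}
u(s,y)\ge\theta+e^{-\mu(t-s)}\ \Longrightarrow\ u(t,x)>\theta_*\text{ for }x\le y+\tfrac{c_0}2(t-s).
\end{equation}
The flat solution equal to $\theta+e^{-\mu(t-s)}$ at time $s$ exceeds $\theta^*$ at time $s+\tau$, where $\tau=\mu(t-s)/\beta$. By Step 2 and \eqref{flat}, $u(s+\tau,x)\ge\theta_*$ for $x\le y-(K+1)\tau-C$. Now \eqref{spread} gives \eqref{ignite} if $\mu$ is small and $T_0$ is large.

\textbf{Step 4.} Let $(t,Z)$ be any point with $u(t,Z)\le\theta_*$. By \eqref{ignite}, $f(t-\tau,u(t-\tau,y))\le Ke^{-\mu\tau}$ for $\tau\ge T_0$ and $y\ge Z-c_0\tau/2$. By \eqref{duhamel} and the Gaussian tail bound, for $T\ge T_0$,
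\[
u(t-T,Z)\le K\int_T^\infty\big(e^{-\mu\tau}+e^{-c_0^2\tau/16}\big)d\tau\le Ce^{-cT}.
\]
By Step 2 and \eqref{flat}, for all large $T$,
\begin{equation}\label{ahead}
u(t,x)\le Ce^{-cT}+e^{(K+1)T-(x-Z)},\quad x\ge Z.
\end{equation}
If $u(t,\cdot)\le\theta_*$ everywhere, letting $Z\to-\infty$ and then $T\to\infty$ gives $u(t,\cdot)=0$, which is false. So there is $Z(t)$ with $u(t,Z(t))=\theta_*$. By \eqref{ahead}, $u(t,Z(t)+x)\to0$ as $x\to\infty$, uniformly in $t$. This and \eqref{flat} give $Z(t)\le Z(t-T)+C(T)$ for each $T>0$. Finally, \eqref{spread} gives $u(t,x)\ge1-\ep$ for $x\le Z(t-T_\ep)-l$. Hence $u$ is a generalized traveling wave.
\end{proof}

\section{Stability of Generalized Traveling Waves}\label{sec-stab}

In this section we prove Theorem \ref{thm-stab}. We fix $u$ as in that theorem and put
\[
X(t)=\sup\{x:u(t,x)\ge\theta\},\qquad\zeta(t)=X(t)-\xi(t),\qquad h(t)=S(t)u_0 .
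\]

\subsection{Convergence in shape}

\begin{proof}[Proof of Theorem \ref{thm-stab}(i)]
By \eqref{comp}, $u(t,\infty)=0$ for all $t$, and $\liminf_{x\to-\infty}u(t,x)>\theta_*$ for large $t$. After a shift in $(t,x)$, Proposition \ref{prop-width} thus applies with $\la=c_0/8$ and any $\de\in(0,\eta]$. For large $t$, $|X(t)-Y(t)|$ is bounded independently of $\de$. So for each $\ep>0$ there is $L$ such that, for large $t$,
\begin{equation}\label{width}
u(t,x)\ge1-\ep\text{ if }x\le X(t)-L,\qquad u(t,x)\le\ep\text{ if }x\ge X(t)+L.
\end{equation}
Moreover, with $C$ depending on $u_0$,
\begin{equation}\label{Xspeed}
c_0(t-s)-C\le X(t)-X(s)\le C(t-s+1),\quad t\ge s\ge0.
\end{equation}

Let $t_n\to\infty$. Along a subsequence, $f(\cdot+t_n,u)$ converges weakly-$*$ to some $\tilde f(\cdot,u)$ for each $u$. The inequalities in (A1), (A2) and (A3)$_m$ pass to the limit. Under (Z) the convergence is locally uniform, and $\tilde f$ satisfies (Z). We may also assume that $u(t_n+t,X(t_n)+x)$ and $U(t_n+t,\xi(t_n)+x)$ converge locally uniformly, together with their $x$-derivatives.

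By \eqref{width} and \eqref{Xspeed}, both limits are generalized traveling waves for $\tilde f$. Both equal $\theta$ at the origin, so they coincide, by Theorem \ref{thm-uniq} or Proposition \ref{prop-Z}. Using \eqref{width} again, we conclude that
\begin{equation}\label{C1}
u(t)-U(t,\cdot-\zeta(t))\to0\quad\text{in }C^1(\R).\qedhere
\end{equation}
\end{proof}

In the rest of the section we assume (Z) or (A3)$_m$ with $m<2$.

\subsection{Monotone data}
Let $\NN$ be the set of nonincreasing functions $V_0:\R\to[0,1]$ for which there is $x_0$ such that $V_0\ge\theta_*$ on $(-\infty,x_0)$ and $e^{\ka x}V_0(x)$ is nonincreasing on $(x_0,\infty)$. By \eqref{kappa}, $U(s,\cdot)\in\NN$ for all $s$.

\begin{prop}\label{prop-mono}
There is a nonincreasing function $\om(\tau)\to0$ such that every solution $V$ with $V(s,\cdot)\in\NN$ satisfies
\begin{equation}\label{omega}
\|V(t)-U(t,\cdot-z_V)\|\le\om(t-s),\quad t\ge s,
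\end{equation}
for some $z_V\in\R$. Under {\rm(A3)}$_1$ one can take $\om(\tau)=Ce^{-c\tau}$ with structural constants. Moreover, for a constant $L_0$ and all $t\ge s$, the set $\{x:\theta/3\le V(t,x)\le2\theta/3\}$ lies within distance $L_0$ of $\xi(t)+z_V$.
\end{prop}

\begin{proof}
We have $\theta_*\one_{x<x_0}\le V(s,x)\le e^{-\ka(x-x_0)}$. The last assertion therefore follows from \eqref{omega} when $t-s$ is large, and then from \eqref{comp} and Proposition \ref{prop-wave} for the remaining bounded range of $t-s$. Under (Z), \eqref{omega} is Proposition \ref{prop-Z}. So assume (A3)$_m$ with $m<2$. All constants below are structural, and we may take $s=0$.

\textbf{Step 1.} Let $H$ and $W$ be the solutions with data $\one_{x<0}$ and $W_0=\theta_*\min\{1,e^{-\ka x}\}$. Each element of $\NN$ is steeper than $W_0$, because $e^{\ka x}W_0$ is nondecreasing and $W_0\le\theta_*$. Let $v$ be the flat solution with $v(0)=\theta_*$. By \eqref{steeper},
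\begin{equation}\label{sandwich}
p_W\le p_V\le p_H\quad\text{and}\quad p_W\le p_U\le p_H\quad\text{for }0<u<v(t).
\end{equation}

We claim that $p_W\ge bu$ for $u\le\theta_*$ and $t\ge C$, with $b>0$ structural. Apply Proposition \ref{prop-width} to $W$ with $\la=\ka$ and $\de=y_0=0$. At bounded distance from $Y(t)$ the claim follows from \eqref{slope}. For $x\ge Y(t)+C$, Lemma \ref{lem-tail} handles $W(t)-S(t)W_0$, and we also have $x\ge\ka t$. For such $x$ and $y>0$ we have $G(t,x-y)e^{-\ka y}\ge G(t,x+y)$. Hence
\[
-\partial_xS(t)W_0=\ka S(t)(W_0\one_{y>0})\ge\tfrac\ka2S(t)W_0,
\]
and the claim follows.

\textbf{Step 2.} Let $\tau$ be large. If $m>1$, put $\ep=\tau^{-\mu}$ with $1<\mu<1/(m-1)$. If $m=1$, put $\ep=e^{-\mu\tau}$ with $\mu>0$ small. By (A3)$_m$, $1-v(t)\le\ep/2$ for $t\ge\tau/2$. So Lemma \ref{lem-lyap} applies on $[\tau/2,2\tau]$ to $V_1=H$ and $V_2=W$.

By \eqref{flat}, $W(\tau/2,x)\ge1-\ep$ for $x\le-C\tau$. Also $W(\tau/2,x)\le e^{-\ka(x-C\tau)}$. Hence $E_\ep(\tau/2)\le C\tau$, and \eqref{lyap} gives
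\begin{equation}\label{dyadic}
E_\ep(\tau)+\int_\tau^{2\tau}D_\ep\,dt\le C\tau e^{-c\ep^{m-1}\tau}+C\tau q(\ep)\le\om_0(\tau).
\end{equation}
Here $\om_0(\tau)=C\tau^{-c}$ if $m>1$, and $\om_0(\tau)=Ce^{-c\tau}$ if $m=1$.

\textbf{Step 3.} Let $\Delta(t,u)$ be the position of the level $u$ in $V(t,\cdot)$ minus its position in $U(t,\cdot)$. By \eqref{sandwich}, $|\Delta_u|\le r=1/p_W-1/p_H$. Take a smooth nondecreasing $\psi$ equal to $0$ on $[0,\theta/2]$ and to $1$ on $[\theta,1]$, and put
\[
z(t)=\int_\R[\psi(V)-\psi(U)]\,dx=\int_0^1\psi'(u)\Delta(t,u)\,du .
\]
Since $f\psi'=0$, we have $\dot z=\int\psi''(p_U-p_V)\,du$. Thus
\[
|\dot z|\le C\int_{\theta/2}^\theta(p_H-p_W)\,du\le CD_\ep .
\]
Summing \eqref{dyadic} over dyadic intervals shows that $z(t)$ has a limit $z_V$, and that $|z(\tau)-z_V|\le C\om_0(\tau)$.

Next, $z(\tau)=\Delta(\tau,u')$ for some $u'\in[\theta/2,\theta]$. So the $L^1(\R)$ distance between $\min\{V(\tau),1-2\ep\}$ and $\min\{U(\tau,\cdot-z(\tau)),1-2\ep\}$ equals
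\[
\int_0^{1-2\ep}|\Delta(\tau,u)-\Delta(\tau,u')|\,du\le C\int_0^{1-2\ep}u(1-u)\,r\,du\le CE_\ep(\tau).
\]
Both functions are uniformly Lipschitz. Therefore $\|V(\tau)-U(\tau,\cdot-z(\tau))\|\le C\sqrt{\om_0(\tau)}+2\ep$, and \eqref{omega} follows from \eqref{shift}.
\end{proof}

\subsection{The effect of the tail}
We prove two lemmas, which bound the drift from above and from below. Put $\hat h(t)=\sup_{x\ge c_0t/2}h(t,x)$. Then $\hat h(t)\to0$, and for $t\ge1$,
\begin{equation}\label{hhat}
\hat h(t)\le\int_{c_0t/4}^\infty u_0\,dx+e^{-ct}.
\end{equation}

\begin{lem}\label{lem-trap}
For each large $s$ there are solutions $V^\pm$ on $[s,\infty)$ with $V^\pm(s)\in\NN$, and a nondecreasing function $\si$ with $\si(s)=0$, such that
\begin{equation}\label{trap}
V^-(t,x)\le u(t,x)\le V^+(t,x-\si(t))+\hat h(t),\quad t\ge s.
\end{equation}
With $z^\pm=z_{V^\pm}$ and $\Ga=\xi+z^++\si$, we have
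\begin{equation}\label{sigma}
\dot\si(t)=A\,h(t+1,\Ga(t))\quad\text{and}\quad\Ga(t)\ge c_0t-C,
\end{equation}
where $A$ and $C$ do not depend on $s$. Moreover, $z^+-z^-\to0$ as $s\to\infty$. Under {\rm(A3)}$_1$, $|z^+-z^-|\le Ce^{-cs}$ with $c$ structural.
\end{lem}

\begin{proof}
\textbf{Step 1.} By \eqref{C1}, at some large time $t_1$ the function $u(t_1,\cdot)-a$ has no upcrossing for any $a\in[\theta,\theta_*]$. Let $v$ be the flat solution with $v(t_1)=\theta_*$. Apply Sturm's principle to the difference between $u$ and each flat solution lying between $\theta$ and $v$. It shows that $\min\{u(s,\cdot),v(s)\}$ is nonincreasing and at least $\theta$ on $(-\infty,X(s)]$, for all $s\ge t_1$.

Take a smooth $\chi_1:[0,1]\to[0,1]$ equal to $1$ on $[0,\theta/6]$ and to $0$ on $[\theta/3,1]$. Put
\[
\tilde V=u(s)-\chi_1(u(s))h(s)\ge0.
\]
Fix a large $L$. For $x\ge X(s)+L$ we have $\tilde V=u(s)-h(s)$, so $-\tilde V_x\ge\ka\tilde V$ by \eqref{Xspeed} and Lemma \ref{lem-tail}. For $|x-X(s)|\le L$, the difference $\tilde V-U(s,\cdot-\zeta(s))$ tends to $0$ in $C^1$ as $s\to\infty$. For $x\le X(s)$ we have $\tilde V=u(s)$. In view of \eqref{kappa}, for large $s$ the functions
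\[
V^-(s,x)=\min\{\tilde V(x),v(s)\},\qquad V^+(s,x)=\sup_{y\ge x}\tilde V(y)
\]
belong to $\NN$. They are uniformly Lipschitz, and they equal $\tilde V$ wherever $\tilde V<v(s)$. Hence $0\le V^+(s)-V^-(s)\le1-v(s)$. By \eqref{comp} and \eqref{omega}, for every $\tau>0$,
\[
\|U(s+\tau,\cdot-z^+)-U(s+\tau,\cdot-z^-)\|\le e^{K\tau}(1-v(s))+2\om(\tau).
\]
Since $v(s)\to1$, \eqref{shift} gives $z^+-z^-\to0$. Under (A3)$_1$, $1-v(s)$ decays exponentially, and we take $\tau$ to be a small multiple of $s$. The lower bound in \eqref{trap} holds because $V^-(s)\le u(s)$.

\textbf{Step 2.} Define $\si$ by the differential equation in \eqref{sigma}, with $A$ to be chosen. By the last assertion of Proposition \ref{prop-mono}, $|\Ga(s)-X(s)|\le C$. So $\Ga(t)\ge c_0t-C$, by \eqref{Xspeed} and Proposition \ref{prop-wave}.

Take a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,\theta/3]$ and to $0$ on $[2\theta/3,1]$. Put
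\[
V(t,x)=V^+(t,x-\si(t)),\qquad\bar u=V+\chi(V)h .
\]
Then $\bar u(s)\ge u(s)$. Where $\chi(V)\ne0$ we have $x\ge\Ga(t)-L_0\ge c_0t/2$. So for large $s$, on this set, $h\le\hat h\le\theta/3$ and $|\chi'|h\le1/2$. Consequently $f(t,\bar u)=f(t,V)$ everywhere. Also $\chi'(V)f(t,V)=0$. With $p=-V_x\in[0,C]$ we compute
\[
\bar u_t-\bar u_{xx}-f(t,\bar u)=p\,\big[\dot\si\,(1+\chi'(V)h)-\chi''(V)\,p\,h+2\chi'(V)h_x\big].
\]
The derivatives of $\chi$ vanish unless $|x-\Ga(t)|\le L_0$. For $t\ge1$ and $|y-y'|\le L_0$, the explicit kernel satisfies $G(t,y)+|G_x(t,y)|\le CG(t+1,y')$. Thus $h+|h_x|\le Ch(t+1,\Ga(t))$ for $|x-\Ga(t)|\le L_0$. So $\bar u$ is a supersolution if $A$ is large, and the upper bound in \eqref{trap} follows.
\end{proof}

\begin{lem}\label{lem-heat}
Let $V$ and $w$ be solutions on $[s,\infty)$ with $V(s)\in\NN$ and $V(s)\le w(s)\le u(s)$. Suppose that $V(s)$ is steeper than $w(s)$, and that $w(s,x)=V(s,x)$ for $x\ll0$. Then, as $t\to\infty$,
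\begin{equation}\label{heat}
\zeta(t)\ge z_V+\int_{-\infty}^{c_0t/2}(w-V)(s,x)\,dx-o(1).
\end{equation}
\end{lem}

\begin{proof}
For $\tau>s$ and $y\in\R$, let $y'\ge y$ be the last point at which $w(\tau,\cdot)=V(\tau,y)$. By \eqref{steeper} and $f\ge0$,
\[
\int_y^\infty f(\tau,w)\,dx\ge\int_{y'}^\infty f(\tau,w)\frac{-w_x}{p_V(\tau,w)}\,dx=\int_0^{V(\tau,y)}\frac{f}{p_V}\,du=\int_y^\infty f(\tau,V)\,dx .
\]
Thus $F(\tau,y):=\int_y^\infty[f(\tau,w)-f(\tau,V)]\,dx$ is nonnegative. Let $k(t)=S(t-s)(w-V)(s)$. Duhamel's formula gives
\begin{equation}\label{balance}
\int_y^\infty(w-V-k)(t,x)\,dx=\int_s^t[S(t-\tau)F(\tau)](y)\,d\tau\ge0,\quad y\in\R.
\end{equation}

Fix a large $L$ and a small $\ep>0$. Put $y_t=X(t)+L$ and $z=\zeta(t)-z_V+\ep$. We have $w-V-k\le w(t)-S(t-s)w(s)$ and $w\le u$. So \eqref{Xspeed} and Lemma \ref{lem-tail} give
\[
\int_{y_t}^\infty(w-V-k)\,dx\le Ce^{-c_0L/2}.
\]
By \eqref{C1}, \eqref{omega} and Proposition \ref{prop-wave}, $V(t,y_t-z)>u(t,y_t)\ge w(t,y_t)$ for large $t$. Hence $z>0$ and, by steepness, $w\le V(t,\cdot-z)$ on $(-\infty,y_t]$. Therefore $\int_{-\infty}^{y_t}(w-V)\,dx\le z$. Letting $y\to-\infty$ in \eqref{balance}, we find
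\[
z\ge\int_{-\infty}^{y_t}k(t,x)\,dx-Ce^{-c_0L/2}.
\]
Since $y_t\ge c_0t-C$, the last integral is at least the integral in \eqref{heat} minus $o(1)$. As $L$ and $\ep$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}(ii)]
Fix $s$ so large that $u(s)\ge\theta_*$ on $(-\infty,0]$. Apply Lemma \ref{lem-heat} with $V(s)=\theta_*\one_{x<0}$ and $w(s)=\min\{u(s),\theta_*\}$. For large $x$ we have $w(s)=u(s)\ge h(s)$, and $\int_0^Rh(s)\,dx\ge\int_0^Ru_0\,dx-C$ for all $R>0$. This gives the lower bound in \eqref{drift}. In particular $\zeta(t)\to\infty$ if $\int_0^\infty u_0=\infty$.

Next, for each fixed large $s$, \eqref{trap}, \eqref{omega} and \eqref{C1} give
\begin{equation}\label{zeta}
z^--o(1)\le\zeta(t)\le z^++\si(t)+o(1)\quad\text{as }t\to\infty.
\end{equation}
By \eqref{sigma},
\[
\si(t)=A\int_\R u_0(y)J(t,y)\,dy,\qquad J(t,y)=\int_s^tG(\tau+1,\Ga(\tau)-y)\,d\tau .
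\]
The path $\Ga$ is continuous, and $\Ga(\tau')-\Ga(\tau)\ge c_0(\tau'-\tau)-C$ for $\tau'\ge\tau$. So for each $y$ there is $\tau_y\ge s$ with $|\Ga(\tau)-y|\ge c_0|\tau-\tau_y|-C$ for all $\tau\ge s$. Hence
\[
J(t,y)\le C\int_0^\infty(\tau+1)^{-1/2}e^{-c(\tau-\tau_y)^2/(\tau+1)}\,d\tau\le C .
\]
Since $\Ga(\tau)\ge c_0\tau-C$, we also have $\int_{-\infty}^{c_0s/2}J(t,y)\,dy\le Ce^{-cs}$. Since $\dot\si\le A$, for fixed $s$ we have $\Ga(\tau)\le C't$ on $[s,t]$, so $\int_{2C't}^\infty J(t,y)\,dy\le C$. These bounds and \eqref{zeta} give the upper bound in \eqref{drift}. They also give
\begin{equation}\label{siginf}
\si(\infty)\le C\Big(\int_{c_0s/2}^\infty u_0\,dx+e^{-cs}\Big).
\end{equation}
If $\int_0^\infty u_0<\infty$, then $z^++\si(\infty)-z^-\to0$ as $s\to\infty$. By \eqref{zeta}, $\zeta(t)$ has a finite limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}(iii)]
By \eqref{zeta}, $z^-\le\zeta_*\le z^++\si(\infty)$. So \eqref{trap} at $t=2s$ gives
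\[
d(2s)\le C\big(\om(s)+|z^+-z^-|+\si(\infty)+\hat h(2s)\big).
\]
Now \eqref{rate} follows from \eqref{hhat} and \eqref{siginf}.

Conversely, suppose that $d$ decays exponentially. At $x=C_1t$ with $C_1$ large, $U(t,x-\zeta_*)$ is exponentially small in $t$, and hence so is $u(t,x)$. But $u(t,x)\ge h(t,x)\ge ct^{-1/2}\int_x^{x+1}u_0$. Thus $\int_R^\infty u_0$ decays exponentially.

Finally, let $u_0\asymp x^{-\al}$ with $\al>1$. The upper bound for $d$ is \eqref{rate}. For the lower bound, note that $u(s,x)\ge h(s,x)\ge ax^{-\al}$ for large $s$ and $x\ge X(s)$, with $a>0$ fixed. Put
\[
w(s,x)=\max\{V^-(s,x),\,ax^{-\al}\one_{x\ge X(s)}\}\le u(s,x).
\]
We check that $V^-(s,\cdot-z)-w(s)$ has no upcrossing. For $z\le0$ it is nonpositive. For $z>0$, if it is negative at $x_1$, then $x_1\ge X(s)$ and $V^-(s,x_1-z)<ax_1^{-\al}<\theta_*$. This inequality persists for $x>x_1$, because $V^-(s)\in\NN$ and $\al/X(s)\le\ka$.

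By \eqref{Xspeed}, $V^-(s)$ has exponentially small mass on $[2X(s),\infty)$. So Lemma \ref{lem-heat} gives
\[
\zeta_*-z^-\ge\int_{2X(s)}^\infty(ax^{-\al}-V^-(s,x))\,dx\ge cs^{1-\al}.
\]
On the other hand, at $t=s+\sqrt s$ we have $\hat h(t)\le Cs^{-\al}$ and, by \eqref{sigma}, $\si(t)\le Cs^{1/2-\al}$. So \eqref{trap} gives $u(t)\le U(t,\cdot-z^-)+Cs^{1/2-\al}$. By \eqref{shift}, $d(t)\ge cs^{1-\al}-Cs^{1/2-\al}$. This completes the proof.
\end{proof}

\section{Non-uniqueness of Generalized Traveling Waves}\label{sec-counter}

In this section we prove Theorem \ref{thm-counter}. We work with the fuel $w=1-u$. The main front will leave behind a thin layer of fuel, which is consumed by a second reaction acting only at very small $w$. We show that the second front can either stay close to the first or trail far behind it.

Take $\theta=\theta_0=\frac12$ and $\theta_*=\frac78$, and let $f_0$ be the lower bound in \eqref{class}. Let $\la=c_0/8$. Since \eqref{class} gives $f\le u$, Proposition \ref{prop-width}(i) with $\de=0$ holds with $c_1=\la+1/\la\ge c_0$, whatever the value of $K$. Fix $\al\in(\frac1{m-1},1)$. Since $\al<1$, we can fix $\nu\ge\max\{8c_1,1\}$ so large that
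\begin{equation}\label{nu}
\varrho:=\tfrac12\Big(\frac{c_0}{4\nu}\Big)^\al\quad\text{satisfies}\quad\frac{\nu}{12c_1}\ge\frac2\varrho .
\end{equation}
Let $a(t)=|t|^{-\al}$ and $B(y)=y(1-y)^+$. For $t\le-T$, with $T$ large, define $f^*(t,u)=g(t,1-u)$, where
\[
g(t,w)=\min\Big\{(\tfrac12-w)^+,\ w^m+(w-a(t))^++\nu^2\varrho\,a(t)B\Big(\frac{w}{\varrho\,a(t)}\Big)\Big\}.
\]
Then $f^*$ is Lipschitz in $(t,u)$ and satisfies \eqref{class}. Its Lipschitz constant in $u$ is at most $K=m+1+\nu^2$, independently of $T$. For large $T$ and $w\le\frac18$, the minimum equals its second entry.

\begin{lem}\label{lem-gap}
There are $T,\tau_0>0$ such that the following holds for every $\tau\ge\tau_0$ and $N\ge N(\tau)$. Let $f$ satisfy {\rm(A1)} with this $K$, as well as \eqref{class}, and let $f=f^*$ for $t\in[-N,-T]$. Let $u_1,u_2$ be the solutions starting at time $-N-\tau$ from the translates of $\one_{x<0}$ and $\frac78\one_{x<0}$ for which $u_i(-T,-c_0T)=\frac12$. Then
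\[
(u_1-u_2)(-T,-\nu T/2)\ge\varrho\,a(-T)/2 .
\]
\end{lem}

\begin{proof}
Let $t\in[-N,-T]$. By Proposition \ref{prop-width}, the point where $u_i(t,\cdot)=\frac12$ lies in $[c_1t-C,c_0t+C]$, with $C$ independent of $T$, $N$ and $\tau\geq\tau_0$. For large $T$, the functions $w_i=1-u_i$ therefore satisfy
\[
w_2(t,c_0t/2)\ge\tfrac12,\qquad w_1(t,x)\le\tfrac18\quad\text{for }x\le2c_1t .
\]
They solve $w_t=w_{xx}-g(t,w)$. At time $-N$, the inequalities $w_{xx}-Kw\le w_t\le w_{xx}$ give
\begin{equation}\label{initial}
w_2(-N,x)\ge\tfrac18e^{-K\tau},\qquad w_1(-N,x)\le C(\tau)e^{\nu(x+c_1N)} .
\end{equation}

\textbf{Step 1.} We bound $w_2$ from below. On $\nu t\le x\le c_0t/2$ put
\[
\underline w=A\Psi,\qquad A=(t-4x/c_0)^{-\al},\qquad\Psi=1-e^{-\nu(x-\nu t)/2}.
\]
There $2\varrho a\le A\le a$, $A_x>0$ and $A_{xx}>0$. Since $m>1+1/\al$, for large $T$ we have $A_t=-\al A^{1+1/\al}\le-A^m$. Also $\Psi_x>0$ and $\Psi_t-\Psi_{xx}=-\frac{\nu^2}4(1-\Psi)$. Hence
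\[
\underline w_t-\underline w_{xx}\le-\underline w^m-\tfrac{\nu^2}4A(1-\Psi).
\]
The term $(\underline w-a)^+$ in $g(t,\underline w)$ vanishes. The term containing $B$ is at most $\nu^2\varrho a/4$, and it vanishes unless $\underline w<\varrho a$. In that case $\Psi<\frac12$, so $A(1-\Psi)\ge\varrho a$. Thus $\underline w$ is a subsolution.

It lies below $w_2$ on both lateral boundaries. By \eqref{initial}, it also does so at $t=-N$ when $N$ is large. Therefore, for large $T$,
\[
w_2(-T,-\nu T/2)\ge2\varrho\,a(-T)\big(1-e^{-\nu^2T/4}\big)\ge\varrho\,a(-T).
\]

\textbf{Step 2.} We bound $w_1$ from above. Choose $\mu>0$ with $\mu^2+2c_1\mu\le1$. On $x\le2c_1t$ we have $g(t,w_1)\ge w_1-a$. Since $\dot a>0$, the function $a(t)+e^{\mu(x-2c_1t)}$ is a supersolution of $w_t=w_{xx}-(w-a)$. It lies above $w_1$ at $x=2c_1t$ and, by \eqref{initial}, at $t=-N$ for large $N$. So $w_1(t,3c_1t)\le2a(t)$ if $T$ is large.

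Let $P(y)=\nu y/2$ for $y\le\frac12$, and $P(y)=\nu/4-3c_1(y-\frac12)$ for $y\ge\frac12$. By \eqref{nu}, $P>0$ on $(0,2/\varrho]$. Define $\Phi$ on $(-\infty,0]$ by $\Phi'=P(\Phi)$ and $\Phi(0)=2/\varrho$. Then $\Phi(y)$ is a positive multiple of $e^{\nu y/2}$ for $y\ll0$, and almost everywhere
\[
\Phi''+3c_1\Phi'=P(\Phi)\big(P'(\Phi)+3c_1\big)\le\nu^2B(\Phi).
\]
So, on $x\le3c_1t$, the function $\overline w=\varrho\,a(t)\Phi(x-3c_1t)$ is a supersolution of
\[
w_t=w_{xx}-\nu^2\varrho\,aB(w/(\varrho a)),
\]
while $w_1$ is a subsolution. We have $w_1\le\overline w$ at $x=3c_1t$ and, by \eqref{initial}, at $t=-N$ for large $N$. Since $\nu\ge8c_1$, for large $T$,
\[
w_1(-T,-\nu T/2)\le\varrho\,a(-T)\Phi(-c_1T)\le\varrho\,a(-T)/2 .
\]
Together with Step 1, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
We may assume $\tau_0\ge1$. Let $f=f^*$ for $t\le-T$. Starting from $t_0=0$, define inductively
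\[
s_n=t_{n-1}+\tau_0,\qquad N_n=\max\{N(s_n),T+1\},\qquad t_n=s_n+N_n-T .
\]
Put $f(t,u)=f^*(t-s_n-N_n,u)$ for $t\in[s_n,t_n]$, and interpolate linearly in $t$ on the remaining intervals. Then $f$ is Lipschitz in $(t,u)$, is $K$-Lipschitz in $u$, and satisfies \eqref{class}.

Apply Lemma \ref{lem-gap} with $\tau=\tau_0$, and let $N\to\infty$ along a sequence. As in Proposition \ref{prop-wave}(ii), $u_1$ and $u_2$ converge to generalized traveling waves. These waves are strictly decreasing in $x$. They agree at $(-T,-c_0T)$ and differ at $(-T,-\nu T/2)$, so they are not translates of each other.

Now consider the solutions with data $\one_{x<0}$ and $\frac78\one_{x<0}$ at time $0$. Translate their profiles at time $t_n$ so that both equal $\frac12$ at the origin. By Lemma \ref{lem-gap} with $\tau=s_n$, the translated profiles are at distance at least $\varrho\,a(-T)/2$ in $L^\infty(\R)$, for every $n$. If one generalized traveling wave attracted both solutions in shape, then by Proposition \ref{prop-wave}(i) this distance would tend to $0$. The theorem is proved.
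\end{proof}

\end{document}
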